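# Hochster's question on associated primes in the closed fiber: the threshold is dimension two

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $(R,\mathfrak m)$ be a Noetherian local ring, $S$ a polynomial or power series ring over $R$, and $I\subset S$ an ideal. Hochster asked whether $H^i_I(S)$ has only finitely many associated primes containing $\mathfrak m$. This was known when $\dim R/(I\cap R)\le 1$. We prove it when $\dim R/(I\cap R)\le 2$, in every characteristic, and we give a counterexample with $\dim R/(I\cap R)=3$. We also prove finiteness of associated primes and Bass numbers for local cohomology of ramified regular rings such as $V[[a,b,x_1,\dots,x_n]]/(\pi-ab)$.

## 1. Introduction

Hochster asked the following [NB1, Questions 1.1 and 1.2].

> Let $(R,\mathfrak m)$ be a Noetherian local ring and $S$ a flat Noetherian $R$-algebra with regular closed fiber, for example $R[x_1,\dots,x_n]$ or $R[[x_1,\dots,x_n]]$. Is $\operatorname{Ass}_S H^0_{\mathfrak mS}H^i_I(S)$ finite for every ideal $I\subset S$ and every $i$?

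### Previous results

For polynomial and power series rings, Núñez-Betancourt gave a positive answer when $\dim R/(I\cap R)\le1$ [NB1]. He also treated iterated local cohomology when $\mathfrak mS\subset\sqrt I$, and flat local extensions with compatible coefficient fields. Under the same bound $\dim R/(I\cap R)\le 1$, Quy proved that all the modules $H^j_{\mathfrak mS}H^i_I(S)$ have finitely many associated primes, and so does $H^i_I(S)$ in the polynomial case [Q, Theorem 3.8, Corollary 3.9]. Robbins [Ro] studied certain normal base rings of finite type over a field of characteristic zero. To my knowledge, one is the best previously known bound for a general base ring.

Bass numbers at primes containing $\mathfrak m$ are finite when $R$ is Cohen–Macaulay of dimension at most one [NB2]. Dimension two is left open there.

A stated motivation of [NB1] and [NB2] is the ramified regular ring $V[[a,b,x_1,\dots,x_n]]/(\pi-ab)$, where $(V,\pi)$ is a complete DVR of mixed characteristic. Local cohomology of *unramified* regular local rings has finitely many associated primes and finite Bass numbers [L3]. In 2026, Ma showed that both properties can fail for ramified regular local rings [Ma]. Positive results for special ideals appear in [Bh].

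### New results

Let $S=R[x_1,\dots,x_n]$ or $R[[x_1,\dots,x_n]]$. Let $D=\bigoplus_\alpha S\,\partial^{[\alpha]}$ be the ring of $R$-linear differential operators, where the $\partial^{[\alpha]}$ are the divided-power partial derivatives. For arbitrary ideals $I,I_1,\dots,I_r$ of $S$, with $r\ge0$, put
$$H=H^{j_r}_{I_r}\cdots H^{j_1}_{I_1}H^i_I(S).\tag{1}$$

**Theorem A.** *Let $(R,\mathfrak m)$ be any Noetherian local ring.*

1. *If $\dim R/(I\cap R)\le2$, then $H$ has only finitely many associated primes containing $\mathfrak m$.*
2. *If $\dim R\le2$, then $(0:_H\mathfrak m)$ has finite length over $D$, and the Bass numbers of $H$ at primes containing $\mathfrak m$ are finite.*

**Corollary B.** *Let $(R,\mathfrak m)\to S$ be a flat local map of Noetherian local rings with regular closed fiber. Assume that the residue field extension is separable, or that $\widehat R\to\widehat S$ maps a coefficient field into a coefficient field. If $\dim R/(I\cap R)\le2$, then $\operatorname{Ass}_SH^0_{\mathfrak mS}H^i_I(S)$ is finite.*

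**Theorem C.** *Let $R$ be a two-dimensional regular local ring of mixed characteristic, and let $S=R[[x_1,\dots,x_n]]$. For every ideal $I$, the module $H^i_I(S)$ has finitely many associated primes, and all its Bass numbers are finite. In particular, this holds for $S=V[[a,b,x_1,\dots,x_n]]/(\pi-ab)$.*

**Theorem D.** *Over every field there is a four-dimensional local domain $(R,\mathfrak m)$, essentially of finite type, with the following property. Each of $S=R[z_1,z_2]$ and $S=R[[z_1,z_2]]$ has an ideal $I$ such that $\dim R/(I\cap R)=3$ and $\operatorname{Ass}_SH^0_{\mathfrak mS}H^3_I(S)$ is infinite.*

Thus Hochster's question has a negative answer in general, and the bound in Theorem A(1) is optimal. The bound in A(2) is optimal by Hartshorne's three-dimensional example with infinite-dimensional socle [Ha]. We do not decide Hochster's question for all base rings of dimension three.

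The proof passes to the kernel of one element $s\in\mathfrak m$ on $H$. This kernel is built from $D$-subquotients of localizations over one-dimensional bases, and the main work is to control *all* such subquotients (Proposition 2.1). For power series in characteristic $p$, this requires a stable reduction theorem for Frobenius structures (Theorem 3.2). Mixed characteristic reduces to that case.

**Conventions.** We write $S_R$ and $D_R$ when the base ring varies. Localizations and local cohomology modules of $D$-modules are $D$-modules. Hence a simple $D$-module has exactly one associated prime over $S$. A *finite extension* of a complete DVR is its integral closure in a finite extension of its fraction field.

## 2. Subquotients over $k[[t]]$

In Sections 2–4, $k$ is algebraically closed, $A=k[[t]]$, $K=A[1/t]$, $S=S_A$ and $D=D_A$. Thus $D/tD=D_k$.

Call a $D$-module *small* if all its subquotients killed by $t$ have finite length, and their composition factors lie in one finite set of isomorphism classes. An extension of small modules is small.

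**Proposition 2.1.** *For every $f\in S$, the module $S_{ft}$ has finite length over $D[1/t]$ and is small over $D$.*

To prove this we may replace $A$ by a finite extension $A'=k[[t']]$. Indeed, finite length over $D[1/t]$ descends by faithful flatness. Also, a subquotient $N$ of $S_{ft}$ killed by $t$ equals $(N\otimes_AA')/t'(N\otimes_AA')$, so it is a subquotient of $S_{ft}\otimes_AA'$.

**Lemma 2.2.** *Let $X$ be a simple $D[1/t]$-module. If $X$ contains a nonzero finitely generated $D$-submodule $L$ such that $L/tL$ has finite length, then $X$ is small.*

*Proof.* Let $N\subset X$ be a nonzero finitely generated $D$-submodule. Since $N[1/t]=X=L[1/t]$, after scaling $N$ we have $t^aL\subset N\subset L$ for some $a$. Then $Q=L/N$ has finite length, and there is an exact sequence
$$0\to(0:_Qt)\to N/tN\to L/tL\to Q/tQ\to0 .$$
The outer terms have the same composition factors, with multiplicities. Hence so do $N/tN$ and $L/tL$.

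Now let $N\subset X$ be any $D$-submodule. Every finitely generated submodule of $N/tN$ is a quotient of $N'/tN'$ for some finitely generated $N'\subset N$. These submodules have bounded length, so $N/tN$ is itself one of them. Finally, every subquotient of $X$ killed by $t$ is a quotient of some $N/tN$. ∎

It therefore suffices to show that $S_{ft}$ has finite length over $D[1/t]$ and to find such an $L$ in each composition factor $X$.

### Polynomial rings

Let $\mathcal B_j$ be the span, over the base ring, of the operators $x^\alpha\partial^{[\beta]}$ with $|\alpha|+|\beta|\le j$. We use the following theorem of Bavula, in the form proved in [L4]. Over a field, a $D$-module has finite length if it has an exhaustive filtration $M_j$ with $\mathcal B_iM_j\subset M_{i+j}$ and $\dim M_j=O(j^n)$. In particular, $K[x]_f$ has finite length.

For $u=h/f^a\in K[x]_f$ we have
$$\mathcal B_ju\subset\{h'/f^{a+j}:\deg h'\le\deg h+j(\deg f+1)\}.$$
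Hence, for any nonzero element $u$ of a composition factor $X$, the $A$-module $\mathcal B_ju$ has rank $O(j^n)$. It is finitely generated and torsion-free, so it is free. Put $L=Du$. The images of the $\mathcal B_ju$ in $L/tL$ have dimension $O(j^n)$, so $L/tL$ has finite length.

### Power series rings in characteristic zero

The ring $S[1/t]$ is regular. Its maximal ideals have height $n$ and residue fields finite over $K$, and it has derivations with $\partial_ix_j=\delta_{ij}$. For such rings, Mebkhout and Narváez-Macarro prove that $S_{ft}$ is holonomic [MN, §§1, 3]; see also [NB3]. In particular, it has finite length, and each composition factor $X$ satisfies $\operatorname{Ext}^i_{D[1/t]}(X,D[1/t])=0$ for $i<n$.

We also use the following facts about a nonzero finitely generated $D_k$-module $U$ [Bj, Chapters 2–3]. Let $j$ be its grade, the least $i$ with $\operatorname{Ext}^i(U,D_k)\ne0$. Then $\operatorname{Ext}^i(U,D_k)$ has dimension at most $2n-i$, with equality for $i=j$. If $j\ge n$, then $U$ has finite length.

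Let $L\subset X$ be nonzero and finitely generated, and put
$$E^i=\operatorname{Ext}^i_D(L,D),\qquad \bar E^i=\operatorname{Ext}^i_{D_k}(L/tL,D_k).$$
Since $D$ is Noetherian, each $E^i$ is finitely generated, and it is $t$-power torsion for $i<n$. Since $L$ has no $t$-torsion, there are exact sequences
$$0\to E^i/tE^i\to\bar E^i\to(0:_{E^{i+1}}t)\to0 .$$

Suppose $L/tL$ has grade $j<n$. Then $\bar E^{j-1}=0$ forces $E^j=0$. So $\bar E^j=(0:_Gt)$, where $G$ is the $t$-power torsion submodule of $E^{j+1}$. The module $G/tG$ embeds in $E^{j+1}/tE^{j+1}\subset\bar E^{j+1}$, so it has dimension less than $2n-j$. But $G$ has a finite filtration whose factors are quotients of $G/tG$. Hence $\dim\bar E^j<2n-j$, a contradiction. Thus $L/tL$ has finite length.

## 3. Stable reduction in characteristic $p$

### γ-modules

The formalism below is that of Blickle's γ-sheaves and test modules [Bl1, Bl2].

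Let $T$ be a ring of characteristic $p$ that is free of finite rank over itself via Frobenius, with basis $(e_\alpha)$. Any $F$-finite regular local ring is an example. The Frobenius pullback $F^*M=\bigoplus e_\alpha\otimes M$ is then exact.

A *γ-module* is a finitely generated $T$-module $M$ with a linear map $\gamma:M\to F^*M$. Such modules can be base changed along any ring map. Write $\gamma^e:M\to F^{e*}M$ for the iterates, and define $\kappa_\alpha$ by
$$\gamma(m)=\sum_\alpha e_\alpha\otimes\kappa_\alpha(m).$$

For a submodule $N\subset M$, let $\kappa N$ be the smallest submodule $N'$ with $\gamma(N)\subset F^*N'$. It is generated by the $\kappa_\alpha(m)$, with $m$ running over generators of $N$. Likewise, $\kappa^eN$ is the smallest $N'$ with $\gamma^e(N)\subset F^{e*}N'$. For $g\in T$ we have
$$\kappa(g^pN)=g\,\kappa N,\qquad F^{e*}(\kappa^eN)=\operatorname{End}_{T^{p^e}}(T)\cdot\gamma^e(N).\tag{2}$$
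Call $M$ *pure* if $\kappa M=M$. Purity descends along faithfully flat maps.

Fix $t\in T$. Call a submodule $L\subset M$ *admissible* if $\gamma(L)\subset F^*L$ and $\gamma^e(t^cM)\subset F^{e*}L$ for some $c,e$. Equivalently, $\kappa L\subset L$ and $\kappa^e(t^cM)\subset L$. Admissibility depends only on $\sqrt{(t)}$. It is preserved by flat base change and descends along faithfully flat maps. By (2), an admissible submodule of an admissible submodule is admissible.

Suppose $T$ is Noetherian. The chain $\kappa^eM$ stabilizes at a pure submodule $\underline M$, by the theorem of Hartshorne–Speiser, Lyubeznik and Gabber [BB, §2]. Since $t\underline M=\kappa(t^p\underline M)\subset\kappa(t\underline M)$, the chain $\kappa^e(t\underline M)$ increases. Let $\tau(M)$ be its stable value.

The submodule $\tau(M)$ is pure. By (2) it equals $\kappa^e(t^cM)$ for suitable $c,e$, so it is admissible. Every admissible $L$ contains $\kappa^e(t^{p^e}M)=t\underline M$ for $e\gg0$. Therefore **$\tau(M)$ is the smallest admissible submodule of $M$**. Both $\kappa$ and $\tau$ commute with localization and completion, since these preserve the basis $(e_\alpha)$.

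**Lemma 3.1.** *Let $T$ be an $F$-finite regular local ring, $t$ a regular parameter, and $M$ a γ-module.*

(a) *If $L\subset M$ is admissible and $L/tL$ is pure over $T/tT$, then $L=\tau(M)$.*

(b) *If $M\otimes_TT[t^{1/p}]$ is pure, then $M/tM$ is pure over $T/tT$.*

(c) *Let $T'$ be a regular local ring that is finite and free over $T$. Then $\tau(M)$ is generated by the coordinates of the elements of $\tau(M\otimes_TT')$ with respect to any basis of $T'$ over $T$.*

*Proof.* (a) Choose a Frobenius basis of the form $t^ie_\alpha$, $0\le i<p$, where the $e_\alpha$ reduce to a Frobenius basis of $T/tT$. For $m\in L$ we have $\kappa_{1,\alpha}(tm)=\kappa_{0,\alpha}(m)$. These elements generate $L/tL$ by purity. By Nakayama's lemma, $\kappa(tL)=L$. Hence $L$ is pure, $L\subset\underline M$, and $L=\kappa^e(tL)\subset\tau(M)$. Minimality gives equality.

(b) Let $N\subset M$ be the preimage of $\kappa(M/tM)$. Then $\gamma(M)\subset F^*N+tF^*M$. Put $u=t^{1/p}$ and $M_1=M\otimes T[u]$. Since $F^*(uM_1)=tF^*M_1$, we get $\kappa M_1\subset T[u]N+uM_1$. Purity of $M_1$ gives $N=M$.

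(c) For a submodule $N'\subset M\otimes T'$, let $\rho(N')\subset M$ be generated by the coordinates of its elements. This is the smallest $L\subset M$ with $N'\subset L\otimes T'$. By flatness,
$$\rho(\kappa N')\subset L\iff N'\subset\gamma^{-1}(F^*L)\otimes T'\iff\kappa\rho(N')\subset L .$$
So $\rho$ commutes with $\kappa$. It also commutes with multiplication by $t$, and $\rho(M\otimes T')=M$. The claim follows from the construction of $\tau$. ∎

### The theorem

Now let $\operatorname{char}k=p$ and $S=A[[x_1,\dots,x_n]]$. The *reduction* of a module over a power series ring over a DVR is its quotient by a uniformizer of that DVR.

**Theorem 3.2.** *For every γ-module $M$ over $S$, there is a finite extension $A'$ of $A$ such that $\tau(M\otimes_AA')$ has pure reduction.*

We use Epp's theorem ([E]; [St, Tag 09F9]) in the following form. Let $A\subset B$ be a local extension of complete DVRs, and suppose the residue field $\ell$ of $B$ satisfies $\bigcap_e\ell^{p^e}=k$. Then there are finite extensions $A_1$ of $A$ and $B_1$ of $B$, with $A_1\subset B_1$, that have a common uniformizer.

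*Proof.* We use induction on $n$, for all algebraically closed fields of characteristic $p$ at once. Step 2 is vacuous when $n=0$.

**Step 1: the impure locus.** For a finite extension $A'$, let $\bar L$ be the reduction of $\tau(M\otimes A')$. Put
$$Z(A')=\operatorname{Supp}(\bar L/\kappa\bar L)\subset\operatorname{Spec}k[[x]].$$
If $A''\supset A'$, then $\tau(M\otimes A')\otimes_{A'}A''$ is admissible and has the same reduction $\bar L$. By Lemma 3.1(a), it agrees with $\tau(M\otimes A'')$ at the points of $\operatorname{Spec}k[[x]]$ outside $Z(A')$. Thus $Z(A'')\subset Z(A')$.

By Noetherianity we may assume that $Z=Z(A)$ does not shrink under any finite extension. We must show that $Z$ is empty.

**Step 2: $Z$ has no non-closed point.** Suppose $P\in Z$ is not closed, and regard it as a prime of $S$. Write $\widehat{S_P}=B[[y_1,\dots,y_h]]$, where $B=\ell[[t]]$ and $h<n$. The coefficient field $\ell$ is $F$-finite. It contains $k$ because $k$ is perfect, so $A\subset B$. Put $N=M\otimes_S\widehat{S_P}$.

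By induction, there is a finite extension $\bar\ell[[w]]$ of $\bar\ell[[t]]$ such that $\tau(N\otimes\bar\ell[[w,y]])$ has pure reduction. We descend this to a finite extension of $B$.

The separable part of $\bar\ell[[t]]\subset\bar\ell[[w]]$ is given by an Eisenstein polynomial. By Krasner's lemma, its coefficients may be taken in $\bar\ell[t]$. The purely inseparable part adjoins a root of a uniformizer. So we can choose $w$ and a finite extension $\ell'/\ell$ such that $B'=\ell'[[w]]$ is a finite extension of $B$.

The module $\tau(N\otimes\bar\ell[[w,y]])$ is generated by finitely many elements $\kappa_{\alpha_1}\cdots\kappa_{\alpha_e}(t^cm)$ with $m\in N$, where we use the monomial basis in $w,y$. These elements are defined over $(\ell')^{1/p^e}[[w,y]]$. After a finite enlargement of $\ell'$, they generate a submodule $L'\subset N\otimes_BB'$. By faithful flatness, $L'$ is admissible, and its reduction is pure after every finite extension of $\ell'$. Lemma 3.1(a) gives
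$$\tau(N\otimes_BB'')=L'\otimes_{B'}B''\quad\text{for every finite extension }B''\text{ of }B'.\tag{3}$$

The field $\ell'$ is finite over $\operatorname{Frac}(S/P)$. So it is the fraction field of a complete normal local domain $C$ with residue field $k$. A nonzero element of $\bigcap_e(\ell')^{p^e}$ has valuation zero at every height-one prime of $C$, as do its roots. It therefore lies in $\bigcap_eC^{p^e}=k$.

Epp's theorem now gives a finite extension $A_1=k[[t_1]]$ of $A$ and a finite extension $B_1'\supset A_1$ of $B'$ with uniformizer $t_1$. Put
$$B_1=B\otimes_AA_1=\ell[[t_1]],\qquad B_2=B_1[t_1^{1/p}],\qquad B_2'=B_1'[t_1^{1/p}].$$
All three rings are DVRs, and a basis of $B_1'$ over $B_1$ is also a basis of $B_2'$ over $B_2$. By (3),
$$\tau(N\otimes B_2')=\tau(N\otimes B_1')\otimes_{B_1}B_2.$$
Taking coordinates and applying Lemma 3.1(c), we obtain
$$\tau(N\otimes B_2)=\tau(N\otimes B_1)\otimes_{B_1}B_2 .$$
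The left side is pure. By Lemma 3.1(b), $\tau(N\otimes B_1)$ has pure reduction. Since $B_1[[y]]$ is the completion of $S\otimes A_1$ at $P$, this says $P\notin Z(A_1)$, a contradiction.

**Step 3: the closed point.** Replace $M$ by $\tau(M)$. By Step 2, $\bar M/\kappa\bar M$ has finite length, where $\bar M=M/tM$. By Lemma 3.1(a), it is enough to find an admissible submodule with pure reduction in some $M\otimes A'$. We first construct a pure admissible submodule over a large valuation ring.

For a perfect $A$-algebra $\Lambda$, the ring $S\otimes_A\Lambda$ has Frobenius basis $x^\alpha$, $0\le\alpha_i<p$. This holds because these monomials are a basis of $S$ over $A[[x_1^p,\dots,x_n^p]]=S^p\otimes_{A^p}A$. So we have operators $\kappa_\alpha$ on $M_\Lambda=M\otimes_A\Lambda$, natural in $\Lambda$.

For generators $m$ of $M$, the elements $\kappa_\alpha(m)$ are already defined in $M\otimes A^{1/p}$. Let $Q$ be the quotient of $M\otimes A^{1/p}$ by these elements. Then $M_\Lambda/\kappa M_\Lambda=Q\otimes_{A^{1/p}}\Lambda$. This is finite-dimensional for $\Lambda=k$, so $Q$ is finite over $A$ by completeness.

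Choose monic polynomials $g_i\in A[x_i]$ that kill $Q$. By (2),
$$g_i^2M_\Lambda\subset g_i\,\kappa M_\Lambda=\kappa(g_i^pM_\Lambda)\subset\kappa(g_i^2M_\Lambda).\tag{4}$$
This device comes from Gabber's proof of the stabilization theorem.

Let $O$ be the valuation ring of the Hahn series field $k((t^{\mathbb R}))$, with maximal ideal $\mathfrak m_O$. This field is perfect and spherically complete, with value group $\mathbb R$. Put $N_0=\sum_ig_i^2M_O$. Then $M_O/N_0$ is a finitely presented $O$-module. We claim:

$(*)$ *An $(S\otimes O)$-submodule $U$ with $N_0\subset U\subset M_O$ is finitely generated if and only if every $v\in M_O$ with $\mathfrak m_Ov\subset U$ lies in $U$.*

Indeed, $U$ is finitely generated exactly when $U/N_0$ is finitely generated over $O$. A finite presentation of $M_O/N_0$ reduces the claim to the same assertion for $O$-submodules $U\subset O^r$. A finitely generated such $U$ is free, so it satisfies the condition. Conversely, the condition says that $U$ is the closed unit ball of the norm $\|v\|=\inf\{|a|:v\in aU\}$ on $U[1/t]$. By spherical completeness this norm has an orthogonal basis [BGR, §2.4.4]. As the value group is $\mathbb R$, it has an orthonormal basis, which generates $U$. This proves $(*)$.

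Put $M_e=\kappa^eM_O$ and $L=\bigcap_eM_e$. Each $M_e$ is finitely generated and contains $N_0$ by (4). By $(*)$, $L$ is finitely generated. Hence so is $\kappa L$, and $N_0\subset\kappa L\subset L$.

The descending chain of finite-dimensional spaces $(M_e/N_0)[1/t]$ stabilizes. So $t^cM_a\subset M_{a+1}$ for some positive integers $a,c$. Applying $\kappa^i$ gives $t^{c/p^i}M_{a+i}\subset M_{a+i+1}$. Summing the exponents, we get
$$t^{2c/p^i}M_{a+i}\subset L\qquad(i\ge0).$$
In particular, $L$ is admissible. Applying $\kappa$ once more gives $t^{2c/p^{i+1}}L\subset\kappa L$ for all $i$. Thus $\mathfrak m_OL\subset\kappa L$, and $(*)$ gives $\kappa L=L$.

**Step 4: specialization.** Let $v_1,\dots,v_r$ generate $L$. That $L$ is pure and admissible is expressed by finitely many identities in $M_O$:

- each $\kappa_\alpha(v_i)$ is a linear combination of the $v_j$;
- each $v_j$ is a linear combination of the $\kappa_\alpha(v_i)$;
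- for fixed $c',e$ and each of finitely many generators $m$ of $M$, each $\kappa_{\alpha_1}\cdots\kappa_{\alpha_e}(t^{c'}m)$ is a linear combination of the $v_j$.

These elements and identities are defined over the perfection $C_{\rm perf}$ of a finitely generated $A$-subalgebra $C\subset O$. Since $C$ is faithfully flat of finite type over the complete DVR $A$, it has a point with values in a finite extension of $A$ [EGA, IV.17.16.2]. We obtain an $A$-algebra map $C_{\rm perf}\to\bar A$, where $\bar A$ is the integral closure of $A$ in $\bar K$.

The images of the $v_j$ generate a pure admissible submodule of $M_{\bar A}$. This submodule has the form $L'\otimes_{A'}\bar A$ for a finite extension $A'$ and some $L'\subset M\otimes A'$. By faithful flatness, $L'$ is admissible. Base change of the second set of identities along $\bar A\to k$ shows that $L'\otimes_{A'}k$ is pure. This is the submodule required in Step 3. ∎

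## 4. End of the proof of Proposition 2.1

We recall some facts from [L2]. An *$F$-finite $F$-module* over a regular ring is the direct limit $\mathcal M\cong F^*\mathcal M$ of the system $M\to F^*M\to F^{2*}M\to\cdots$ defined by a γ-module. It has a *root*: a finitely generated submodule $M\subset\mathcal M$ with $M\subset F^*M$ and $\mathcal M=\bigcup_eF^{e*}M$. Its Bass numbers are finite. The localization of the ring at an element is an example.

The next lemma is essentially in [L2, §5]. We include a proof for the rings we need.

**Lemma 4.1.** *Let $T$ be Noetherian and finite free over itself via Frobenius, and put $\mathcal D=\bigcup_e\operatorname{End}_{T^{p^e}}(T)$. Every $F$-finite $F$-module over $T$ has a finite filtration by $F$-submodules whose factors are finite direct sums of simple $\mathcal D$-modules.*

*Proof.* By Kunz's theorem, $T$ is regular. Over an $F$-finite regular ring, $F$-finite $F$-modules have finite length [BB, Theorem 5.13]. So let $\mathcal M$ be a simple one. It has a single associated prime $P$, and $\mathcal M_P$ is Artinian. Choose a root $M$. Replacing it by $\underline M$, we may assume it is pure.

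For $g\notin P$, the chain $\kappa^e(gM)$ increases to a nonzero pure submodule $M'$. By (2), $\mathcal D\,gM=\bigcup_eF^{e*}M'$. This is a nonzero $F$-submodule, so it equals $\mathcal M$. Consequently $\mathcal M$ is finitely generated over $\mathcal D$, and each of its nonzero $\mathcal D$-quotients is nonzero at $P$.

Choose a maximal proper $\mathcal D$-submodule $N$. By Frobenius descent [AMBL], $F^*$ is an automorphism of the lattice of $\mathcal D$-submodules of $\mathcal M$. So the $F^{e*}N$, $e\in\mathbb Z$, are maximal submodules. Their intersection is a proper $F$-submodule, hence zero.

If no finite subintersection were zero, we would have an infinite descending chain whose successive quotients are simple quotients of $\mathcal M$. It would remain strictly descending in the Artinian module $\mathcal M_P$, which is impossible. So $\mathcal M$ embeds in a finite direct sum of simple $\mathcal D$-modules. ∎

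Let $S=A[[x_1,\dots,x_n]]$ have characteristic $p$, and put $T=S\otimes_A\bar K$. This ring is Noetherian. Indeed, if $0\ne h\in T$, then after a linear change of variables, Weierstrass preparation over a finite extension of $A$ makes $T/hT$ finite over the analogous ring in $n-1$ variables. As in Step 3 above, the $x^\alpha$ form a Frobenius basis of $T$, so $\mathcal D=D\otimes_A\bar K$.

Apply Lemma 4.1 to $T_f$. Roots are finitely generated and simple modules are cyclic. By faithful flatness, the filtration and the direct sum decompositions are therefore defined over a finite extension of $A$. After making this extension, $S_{ft}$ has a finite filtration by $F$-submodules such that each factor $\mathcal M$ is a finite direct sum of simple $D[1/t]$-modules. These summands stay simple under further finite extensions. In particular, $S_{ft}$ has finite length over $D[1/t]$.

Fix such a factor $\mathcal M$. Choose a finitely generated $S$-submodule $M\subset\mathcal M$ such that $M[1/t]$ is a root. Then $t^cM\subset F^*M$ for some $c\geq 0$. Replacing $M$ by $t^{-c}M$ gives $M\subset F^*M$, so $M$ is a γ-module. By Theorem 3.2, after extending $A$ we may assume that $L=\tau(M)$ has pure reduction. Put
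$$\mathcal L=\bigcup_eF^{e*}L\subset\mathcal M .$$
This $D$-submodule has three properties.

- We have $\mathcal L[1/t]=\mathcal M$, because $L$ is admissible.
- The module $\mathcal L/t\mathcal L=\varinjlim F^{e*}(L/tL)$ is an $F$-finite $F$-module over $k[[x]]$. By Lemma 4.1, it has finite length over $D_k$.
- We have $\mathcal L=DL$. Indeed, the submodule $\sum_{\alpha_i<p^e}S\,\partial^{[\alpha]}L$ of $F^{e*}L$ surjects onto $F^{e*}(L/tL)$, by (2) and purity of $L/tL$. It equals $F^{e*}L$ by Nakayama's lemma.

The projection of $\mathcal L$ to each simple summand of $\mathcal M$ satisfies the hypothesis of Lemma 2.2. Hence $\mathcal M$ is small, and smallness descends from the extension of $A$ as in Section 2. This completes the proof of Proposition 2.1. ∎

**Remark 4.2.** Let $Y$ be a $D[1/t]$-subquotient of $S_{ft}$, with $S$ as in this section. Then $H^0_P(Y)_P$ is Artinian for every prime $P$ of $S[1/t]$. Indeed, by Lemma 4.1, the finitely many composition factors of $Y\otimes_K\bar K$ embed in $F$-finite $F$-modules. So the assertion holds for $Y\otimes_K\bar K$ at a prime of $T$ over $P$, and it descends by faithful flatness.

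## 5. Proofs of the finiteness theorems

### Reductions

We use two standard facts about a module $H$ over a Noetherian ring $S$.

First, if $H^j_P(H)_P$ is Artinian for all $j$, then the Bass numbers of $H$ at $P$ are finite. This follows from the spectral sequence
$$\operatorname{Ext}^a_{S_P}(k(P),H^b_P(H)_P)\Rightarrow\operatorname{Ext}^{a+b}_{S_P}(k(P),H_P).$$

Second, let $S\to S'$ be a faithfully flat map of Noetherian rings, and let $P'$ be minimal over $PS'$. If $P\in\operatorname{Ass}H$, then $P'\in\operatorname{Ass}(H\otimes S')$. If the Bass numbers of $H\otimes S'$ at $P'$ are finite, then so are those of $H$ at $P$.

Choose a flat local map $R\to R'$, where $R'$ is complete with maximal ideal $\mathfrak mR'$ and algebraically closed residue field [EGA, $0_{\rm III}$.10.3.1]. Then $S_R\to S_{R'}$ is faithfully flat. Extension of scalars takes $D_R$-submodules of $H$ to $D_{R'}$-submodules, so finite length also descends. In proving Theorems A and C we may therefore assume:

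*$R$ is complete, with algebraically closed residue field $k$ of characteristic $p\ge0$.*

For a $D$-module $N$, let $\sigma(N)$ be the set of associated primes of all its $D$-subquotients. Then $\sigma(N)=\sigma(N')\cup\sigma(N/N')$ for any $D$-submodule $N'$. Also, $\sigma(\bigcup N_i)=\bigcup\sigma(N_i)$ for directed unions.

**Lemma 5.1.** *Let $\mathfrak p\subset R$ be a prime such that $C=R/\mathfrak p$ contains a field and $\dim C\le1$. Put $Y=(S/\mathfrak pS)_f$ for some $f\in S$. Then $\sigma(Y)$ is finite, and every $D$-subquotient of $Y$ killed by $\mathfrak m$ has finite length.*

*Proof.* If $C=k$, then $Y$ has finite length, for instance by Proposition 2.1. Otherwise, the normalization of $C$ is a finite $C$-algebra $A\cong k[[t]]$. We have $D_A=A\otimes_CD_C$ and
$$Y\subset Y\otimes_C\operatorname{Frac}C=(S_A)_{ft}.$$
Choose a nonzero $c\in\mathfrak mC$ with $cA\subset C$. For a $D_C$-submodule $N\subset Y$, the span $AN$ is a $D_A$-submodule, and
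$$c^2AN\subset\mathfrak mN\subset N\subset AN .$$
Filter $AN/c^2AN$ by powers of $t$. Both $D_C$ and $D_A$ act on the factors through their common quotient $D_k$. By Proposition 2.1, $N/\mathfrak mN$ has finite length, with composition factors in a finite set independent of $N$.

This proves the second assertion. It also shows that only finitely many primes in $\sigma(Y)$ contain $\mathfrak m$, since each is associated to a subquotient killed by $\mathfrak m$. The other primes in $\sigma(Y)$ contract to zero in $C$. They come from the finitely many composition factors of $(S_A)_{ft}$ over $D_A[1/t]$. ∎

### The kernel of a parameter

Fix a proper ideal $J\subset R$ with $\dim R/J\le2$. By prime avoidance, choose $h\in\mathfrak m$ such that

- $h$ lies in every minimal prime of $J$ that does not contain $p$;
- $h$ lies in no non-maximal minimal prime of $J$ that contains $p$.

Put $s=p+h\in\mathfrak m$ and $\Pi=V(J+sR)$. The element $s$ lies in no non-maximal minimal prime of $J$. Hence $\dim R/(J+sR)\le1$, and $\Pi$ is finite. Every $\mathfrak p\in\Pi$ contains a minimal prime of $J$, so it contains $p$ or $h$, and therefore both. Thus Lemma 5.1 applies to every $\mathfrak p\in\Pi$.

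Let $\mathcal C$ be the class of $D$-modules having a finite filtration whose factors are subquotients of modules $G\otimes_RS_f$, where $f\in S$ and $G$ is any $R$-module supported in $\Pi$. Define $\mathcal C_0$ in the same way, allowing only $G=R/\mathfrak p$ with $\mathfrak p\in\Pi$. Both classes are closed under subquotients, extensions, and localization at an element of $S$.

Any $G$ supported in $\Pi$ is a directed union of modules with finite prime filtrations from $\Pi$. Since $S_f$ is flat over $R$,
$$\sigma(G\otimes_RS_f)\subset\bigcup_{\mathfrak p\in\Pi}\sigma\big((S/\mathfrak pS)_f\big).$$
By Lemma 5.1, modules in $\mathcal C$ have finitely many associated primes, and modules in $\mathcal C_0$ killed by $\mathfrak m$ have finite length.

The next argument extends the one used for one-dimensional bases in [NB2].

**Lemma 5.2.** *If $J\subset I$ and $H$ is as in (1), then $(0:_Hs)\in\mathcal C$. If $J=0$, then $(0:_Hs)\in\mathcal C_0$.*

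*Proof.* Call a bounded complex $X$ of $D$-modules *controlled* if the cone of $s:X\to X$ has cohomology in $\mathcal C$. The exact sequences
$$0\to H^i(X)/sH^i(X)\to H^i(\operatorname{Cone}s)\to(0:_{H^{i+1}(X)}s)\to0$$
show that $X$ is controlled if and only if each of its cohomology modules is controlled.

If $X$ is controlled and $g\in S$, then so are $X_g$ and the cone of $X\to X_g$. Hence tensoring with a Čech complex preserves controlled complexes.

Let $\check C$ be the Čech complex of $R$ on generators of $J$. The cone of $s$ on $\check C$ has cohomology supported in $\Pi$. By flatness, $\check C\otimes_RS$ is controlled. Adjoining generators of $I$ shows that $H^i_I(S)$ is controlled. Repeating with $I_1,\dots,I_r$ shows that $H$ is controlled, so $(0:_Hs)\in\mathcal C$.

If $J=0$, take $\check C=R$. The cone of $s$ then has finitely generated cohomology, and the same argument works with $\mathcal C_0$. ∎

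We also need a standard structure lemma, in which $R$ is again an arbitrary Noetherian local ring. Compare [NB1, §6].

**Lemma 5.3.** *Let $R\to S$ be a map as in Corollary B. Then $\widehat S\cong R'[[y_1,\dots,y_d]]$ as $R$-algebras, where $R'$ is complete local, flat over $R$, and has maximal ideal $\mathfrak mR'$.*

*Proof.* Let $k\subset\ell$ be the residue field extension. In the separable case, choose any such $R'$ with residue field $\ell$. It is formally smooth over $R$ [EGA, $0_{\rm IV}$.19.7.1], so $R'\to\ell$ lifts to an $R$-algebra map $R'\to\widehat S$. In the coefficient field case, take $R'=\widehat R\,\widehat\otimes_k\,\ell$ with its natural map.

Send the $y_i$ to lifts of a regular system of parameters of $S/\mathfrak mS$. The map $R'[[y]]\to\widehat S$ is surjective and is an isomorphism modulo $\mathfrak m$. Since $\widehat S$ is flat over $R$, the kernel $\mathfrak a$ satisfies $\mathfrak a=\mathfrak m\mathfrak a$. So $\mathfrak a=0$. ∎

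**Proof of Theorem A.** For (1), we may assume $I\ne S$ and take $J=I\cap R$. An associated prime of $H$ containing $\mathfrak m$ contains $s$, so it is associated to $(0:_Hs)\in\mathcal C$. There are finitely many such primes.

For (2), take $J=0$. Then $(0:_H\mathfrak m)\subset(0:_Hs)$ lies in $\mathcal C_0$, so it has finite length.

Now let $P\supset\mathfrak mS$ be prime. Since $k$ is perfect, Lemma 5.3 gives $\widehat{S_P}=R'[[y]]$ with $\dim R'\le2$. Let $\ell$ be the residue field of $R'$. The module $H'=H^j_P(H)\otimes\widehat{S_P}$ has the form (1) over $R'[[y]]$. By what we just proved, $(0:_{H'}\mathfrak m)$ has finite length over $D_\ell$.

Each composition factor is supported at the closed point, so it is a quotient of $D_\ell/D_\ell(y)$. The latter is the injective hull of $\ell$ over $\ell[[y]]$, which is Artinian. Hence $H'$ has finite-dimensional socle and is Artinian. So the Bass numbers of $H$ at $P$ are finite. ∎

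**Proof of Corollary B.** In Lemma 5.3 we have $\dim R'/(I\widehat S\cap R')\le\dim R/(I\cap R)\le2$. Apply Theorem A(1) to $\widehat S=R'[[y]]$ and descend. ∎

**Proof of Theorem C.** Put $H=H^i_I(S)$. Over any regular local ring of mixed characteristic, only finitely many associated primes of $H^i_I(S)$ do not contain $p$ [NB3, Theorem 1.2]. The Bass numbers at primes not containing $p$ are finite, because the corresponding local rings are regular and contain $\mathbb Q$ [L1].

For the other primes, take $J=0$ and $h=0$, so that $s=p$. By Lemma 5.2, $(0:_Hp)$ has finitely many associated primes. Thus $\operatorname{Ass}H$ is finite.

Bass numbers at primes containing $\mathfrak m$ are finite by Theorem A(2). Finally, let $P$ be a prime containing $p$ such that $\mathfrak q=P\cap R\ne\mathfrak m$. By Lemma 5.2, $N=(0:_{H^j_P(H)}p)$ lies in $\mathcal C_0$. Hence $N\otimes_RR_{\mathfrak q}$ has a finite filtration whose factors are $D_A[1/t]$-subquotients of modules $A[[x]]_{ft}$, where $A=k[[t]]$ is the normalization of $R/\mathfrak q$.

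By Remark 4.2, $N_P$ is Artinian. So $H^j_P(H)_P$ has finite-dimensional socle and is Artinian for every $j$. The Bass numbers at $P$ are therefore finite. ∎

## 6. Proof of Theorem D

We use the hypersurface and the tridiagonal matrices of Singh and Swanson [SS]. The new step is to pass to a degree-zero subring and transfer the torsion to the adjoined variables.

Let $k$ be any field, and put
$$B=k[s,t,u,v,x,y]/(\Phi),\qquad\Phi=su^2x^2-tuvxy+sv^2y^2 .$$
The polynomial $\Phi$ is linear in $s,t$ with coprime coefficients, so $B$ is a five-dimensional domain. Grade it by
$$\deg s=\deg t=1,\qquad\deg u=\deg v=-1,\qquad\deg x=\deg y=0 .$$
Its degree-zero part is the subring $B_0=k[su,sv,tu,tv,x,y]$. This has dimension four, since $\operatorname{Frac}B=(\operatorname{Frac}B_0)(s)$ with $s$ transcendental. Put $\mathfrak n=(su,sv,tu,tv,x,y)$ and $R=(B_0)_{\mathfrak n}$.

Adjoin variables $z=(z_1,z_2)$ of degree zero, and set
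$$g=tz_1-sz_2,\qquad I=(x,y,ug,vg)\subset B_0[z].$$
For $S=R[z]$ or $R[[z]]$, setting $z=0$ shows that $IS\cap R=(x,y)R$. Since $B_0/(x,y)=k[su,sv,tu,tv]$, we have $\dim R/(IS\cap R)=3$.

**A submodule of $H^3_I$.** In $B[z]$, put $\mathfrak a=(x,y,g)$ and $\mathfrak b=(x,y,u,v)$. The ideals $IB[z]$ and $\mathfrak a\cap\mathfrak b$ have the same radical. The ideal $\mathfrak a+\mathfrak b$ has height four in the Cohen–Macaulay ring $B[z]$, so $H^3_{\mathfrak a+\mathfrak b}(B[z])=0$. The degree-zero part of the Mayer–Vietoris sequence gives an injection
$$H^3_{\mathfrak a}(B[z])_0\hookrightarrow H^3_I(B_0[z]).\tag{5}$$
Moreover, with $G=H^2_{(x,y)}(B)$,
$$H^3_{\mathfrak a}(B[z])=G\otimes_{k[s,t]}\big(k[s,t,z]_g/k[s,t,z]\big).$$

**Summands of $G$.** The module $G$ is the cokernel of $\Phi$ on the free $k[s,t]$-module with basis $u^iv^jx^{-a}y^{-b}$, where $i,j\ge0$ and $a,b\ge1$. Multiplication by $\Phi$ preserves $i+a$ and $j+b$, and raises $i+j$ by two.

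For $n\ge2$, the conditions $i+a=j+b=i+j=n$ therefore define a $k[s,t]$-direct summand $G_n$ of $G$. It has generators
$$e_i=u^iv^{n-i}x^{i-n}y^{-i}\qquad(1\le i\le n-1)$$
and relations
$$te_i=s(e_{i-1}+e_{i+1})\qquad(1\le i\le n-1),\qquad\text{where }e_0=e_n=0 .$$
The determinant $\Delta_n(s,t)$ of this presentation is given by
$$\Delta_1=1,\qquad\Delta_2=t,\qquad\Delta_{n+1}=t\Delta_n-s^2\Delta_{n-1}.$$
It is homogeneous of degree $n-1$, is monic in $t$, and kills $G_n$. Solving the relations successively gives $G_n[1/s]\cong k[s^{\pm1},t]/(\Delta_n)$, with generator $e_1$.

**Torsion classes.** Consider the degree-zero element
$$\xi_n=e_1\otimes\frac{s^{n+1}}g\in H^3_{\mathfrak a}(B[z])_0 .$$
We claim that
$$\operatorname{Supp}\big(B_0[z]\,\xi_n\big)=V\big(\mathfrak n,\Delta_n(z_1,z_2)\big).\tag{6}$$

After inverting $su$ or $sv$, the equation $\Phi=0$ makes $(x,y)$ principal up to radical. So $G_{su}=G_{sv}=0$, and the radical of $\operatorname{Ann}_Be_1$ contains $x,y,su,sv$ and $\Delta_n(s,t)$. Since $\Delta_n\equiv t^{n-1}\pmod s$, it also contains $tu$ and $tv$. Hence a power of $\mathfrak n$ kills $\xi_n$.

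Since $B_0[z]/\mathfrak nB_0[z]=k[z]$, it remains to find the radical of $\operatorname{Ann}_{k[z]}\xi_n$. By homogeneity,
$$s^{n-1}\Delta_n(z_1,z_2)\equiv z_1^{n-1}\Delta_n(s,t)\pmod g,$$
so $\Delta_n(z_1,z_2)$ kills $\xi_n$.

Conversely, suppose $h\in k[z]$ kills $\xi_n$. Invert $s$ and put $\lambda=t/s$. Then $g=-s(z_2-\lambda z_1)$ is a nonzerodivisor on $G_n[1/s][z]$. So $h\xi_n=0$ forces
$$h(z_1,\lambda z_1)\equiv0\pmod{\Delta_n(1,\lambda)}.$$
Thus $h$ vanishes on every line in the zero set of $\Delta_n(z_1,z_2)$ over $\bar k$. This proves (6).

By (5) and (6), for every irreducible factor $\varphi$ of any $\Delta_n(z_1,z_2)$, the prime $(\mathfrak n,\varphi)$ is associated to $H^3_I(B_0[z])$. There are infinitely many such primes, because
$$\Delta_n(1,\zeta+\zeta^{-1})=\frac{\zeta^n-\zeta^{-n}}{\zeta-\zeta^{-1}}\qquad(\zeta\neq0,\pm1)$$
and $\bar k$ contains infinitely many roots of unity.

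Each $\varphi$ is homogeneous, so all these primes lie in $(\mathfrak n,z_1,z_2)$. They therefore survive in $R[z]$, and they give distinct associated primes containing $\mathfrak m$ after the faithfully flat extension $R[z]_{(\mathfrak m,z)}\to R[[z]]$. ∎
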